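\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{times}

\title{Neumann's inequality for arbitrary covers of a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\inv}{^{-1}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bo}{\mathbf 0}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\begin{abstract}
Let $\cov(B)$ be the least number of left translates of $B$ needed to cover a group. It is shown that the infimum of $\sum_i1/\cov(A_iA_i\inv)$, over all covers of all groups by $n$ sets $A_i$, is asymptotic to $en^2/\max_kk^{n+1-k}$. Thus some piece always satisfies $\cov(A_iA_i\inv)\leqslant(1+o(1))\max_kk^{n+1-k}/(en)$, and this is optimal in the free group on two generators. The proof rests on an exact description of the covering numbers that can occur. Two problems of Banakh, Ravsky and Slobodianiuk are settled as a consequence.
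\end{abstract}

\maketitle

This note concerns the problem of finding the correct constants in B.H. Neumann's covering lemma when cosets are replaced by arbitrary sets. For a subset $B$ of a group $G$, the {\em covering number} $\cov(B)$ is the least size of a finite set $F$ with $G=FB$. It is $\infty$ if there is no such set, and we let $1/\infty=0$. If $A$ is a coset of a subgroup $H$, then $\cov(AA\inv)=[G:H]$. So Neumann's inequality \cite{neumann} says that
$$
\sum_{i=1}^n\frac1{\cov(A_iA_i\inv)}\geqslant 1
$$
whenever $G=A_1\cup\ldots\cup A_n$ and the $A_i$ are cosets. In an amenable group the same holds for arbitrary sets $A_i$ (see \cite{brs}). Let $\Phi_G(n)$ be the supremum of $\min_i\cov(A_iA_i\inv)$ over all covers of $G$ by $n$ sets, and let $\Phi(n)=\sup_G\Phi_G(n)$. In 1995, I. Protasov asked whether $\Phi(n)\leqslant n$ \cite[Problem 13.44]{kourovka}, and the wider problem of determining the growth of $\Phi_G$ is posed in \cite[Problem 1.3]{bps}. If $A_iA_i\inv$ is replaced by $A_iA_i\inv A_i$, the bound $n$ holds in every group, by work of T. Banakh and M. Fr\k{a}czyk \cite{bf}.

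Protasov and Banakh \cite[Theorem 12.7]{pb} proved a doubly exponential upper bound for $\Phi(n)$. The best estimates so far come from an algorithm of S. Slobodianiuk, which we recall in the normalisation of \cite{bps}. Let $\N=\{0,1,\ldots\}$, order $\N^n$ coordinatewise, and write $\be_j$ for the unit vectors and $\one$ for their sum. Given $\bm=(m_1,\ldots,m_n)\in\N^n$, let $R_1,\ldots,R_n\subseteq\N^n$ be the smallest sets such that $\be_j\in R_j$ and
\begin{equation}\label{slob}
\bx\in R_1+\ldots+R_n\ \text{ and }\ \bx\leqslant\bm\quad\Longrightarrow\quad \bx-x_j\be_j\in R_j .
\end{equation}
The vector $\bm$ is {\em $0$-generating} if $\bo\in R_j$ for some $j$. Let $s_{-\infty}(n)$ and $s_{-1}(n)$ be the suprema of the minimum and of the harmonic mean, respectively, of $m_1+1,\ldots,m_n+1$, over all $\bm$ that are not $0$-generating. Banakh, O. Ravsky and Slobodianiuk \cite{brs} proved that $\Phi(n)\leqslant s_{-\infty}(n)$, that the sum in Neumann's inequality is always at least $n/s_{-1}(n)\geqslant1/s_{-\infty}(n)$, and that, for $n\geqslant2$,
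$$
\phi(n):=\sup_{1<x<n}\frac{x^{n-x}-1}{x-1}\;<\;s_{-\infty}(n)\;\leqslant\;\varphi(n+1):=\max_{1\leqslant k\leqslant n}\sum_{i=0}^{n-k}k^i .
$$
The lower bound here concerns the algorithm only and says nothing about groups. At the end of their introduction they ask whether $s_{-\infty}(n)=O(\phi(n))$, and whether $s_{-1}(n)\leqslant\varphi(n+1)$ for all large $n$.

We shall determine all of these quantities up to a factor $1+o(1)$. Our starting point is a step in C. Rosendal's proof that a universally measurable subgroup of countable index in a Polish group is open \cite{rosendal}. There the pieces of a cover are eliminated one at a time: one finds a translate of a piece that misses all the copies of that piece in the cover, and which is therefore covered by the other pieces. This device goes back to Neumann and also underlies \cite{pb,brs}. We state it as a rule for integer vectors, prove that no argument valid in all groups can do better than this rule, and then find an asymptotically optimal way of applying it. In what follows, $\F_2$ is the free group on two generators, logarithms are natural, and
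$$
M(n)=\max_{1\leqslant k\leqslant n}k^{n+1-k}.
$$

\begin{thm}\label{main}
If a group is covered by sets $A_1,\ldots,A_n$, then
$$
\sum_{i=1}^n\frac1{\cov(A_iA_i\inv)}\geqslant\big(1-o(1)\big)\frac{en^2}{M(n)},
$$
where the error term depends only on $n$. On the other hand, for every $n$ there is a partition $\F_2=A_1\cup\ldots\cup A_n$ with $\cov(A_iA_i\inv)>M(n)/(en)$ for all $i$.
\end{thm}

\begin{thm}\label{main2}
The following are equivalent for $\bm\in\N^n$.
\begin{enumerate}
\item Some group has a cover $A_1,\ldots,A_n$ with $\cov(A_jA_j\inv)>m_j$ for all $j$.
\item The group $\F_2$ has a partition with this property.
\item The vector $\bm$ is not $0$-generating.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
We have $\Phi(n)=\Phi_{\F_2}(n)=s_{-\infty}(n)$ for all $n$, and
$$
s_{-\infty}(n)\sim s_{-1}(n)\sim\frac{M(n)}{en}.
$$
Moreover, $s_{-\infty}(n)/\phi(n)\to\infty$ and $s_{-1}(n)/\varphi(n+1)\to0$.
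\end{cor}

So the first question of \cite{brs} has a negative answer and the second a positive one. The implication (1)$\Rightarrow$(3) of Theorem \ref{main2} is due to \cite{brs}, and we include the short proof. By the converse, the computer calculations reported in \cite{bps} give the actual values of $\Phi(n)$ for $n\leqslant7$, namely $1,2,3,5,9,19,47$. In particular, $\Phi(n)\leqslant n$ fails, as is also clear from Theorem \ref{main}. Our proofs do not use these calculations. We allow partitions to have empty pieces. This is harmless, since splitting a piece can only increase the covering numbers.

Let us first formulate the elimination rule. As $g\in FAA\inv$ if and only if $gA\cap FA\neq\emptyset$, the inequality $\cov(AA\inv)>m$ means that for every $F$ with $|F|\leqslant m$ there is a $g$ with $gA\cap FA=\emptyset$. Given $\bm$, call a set $C\subseteq\N^n$ {\em closed} if it contains $\one$, is upward closed, and satisfies
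\begin{equation}\label{rule}
\ba+\be_j\in C\ \text{ and }\ \bb+m_j\be_j\in C\quad\Longrightarrow\quad\ba+\bb\in C
\end{equation}
for all $\ba,\bb\in\N^n$ and all $j$. Let $C_\bm$ be the smallest closed set. When verifying \eqref{rule} for an upward closed set we may assume that $b_j=0$, since otherwise $\ba+\bb\geqslant\ba+\be_j$.

\begin{lemme}\label{sound}
If $G=A_1\cup\ldots\cup A_n$ and $\cov(A_jA_j\inv)>m_j$ for all $j$, then $\bo\notin C_\bm$.
\end{lemme}

\begin{proof}
Let $C$ be the set of $\bd$ such that $G=\bigcup_iF_iA_i$ for some $F_i$ with $|F_i|\leqslant d_i$. Then $C$ is upward closed and contains $\one$ but not $\bo$. To check \eqref{rule}, suppose that
$$
G=yA_j\cup\bigcup_iE_iA_i=FA_j\cup\bigcup_iF_iA_i,
$$
where $|E_i|\leqslant a_i$, $|F_i|\leqslant b_i$ and $|F|\leqslant m_j$. Pick $g$ with $gA_j\cap FA_j=\emptyset$. Then $gA_j\subseteq\bigcup_iF_iA_i$, and hence $G=\bigcup_i(E_i\cup yg\inv F_i)A_i$. So $\ba+\bb\in C$.
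\end{proof}

For the converse it is convenient to use colourings $\chi\colon G\to\{1,\ldots,n\}$. We say that $\chi$ {\em respects} a triple $(j,F,g)$ {\em at} $w\in G$ if
$$
\chi(wg)\neq j\quad\text{or}\quad j\notin\chi(wF).
$$
Setting $A_i=\{w\inv:\chi(w)=i\}$, this happens at every $w$ exactly when $gA_j\cap FA_j=\emptyset$. Call $\chi$ {\em good} if, for each $j$ and each $F\subseteq G$ with $|F|\leqslant m_j$, there is a $g$ such that $\chi$ respects $(j,F,g)$ everywhere. Good colourings thus correspond to partitions with $\cov(A_jA_j\inv)>m_j$ for all $j$.

\begin{lemme}\label{free}
If $\bo\notin C_\bm$, then the free group $G$ on $t_1,t_2,\ldots$ has a good colouring.
\end{lemme}

\begin{proof}
Write $C=C_\bm$ and $G_k=\langle t_1,\ldots,t_k\rangle$, with $G_0=\{1\}$. List all pairs $(j,F)$ with $F\subseteq G$ and $|F|\leqslant m_j$ as $(j_k,F_k)_{k\geqslant1}$, allowing repetitions, in such a way that $F_k\subseteq G_{k-1}$. We prove the following by induction on $k$.

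\smallskip
$(*_k)$ {\em If $D_1,\ldots,D_n\subseteq G_k$ are finite and $(|D_1|,\ldots,|D_n|)\notin C$, then some colouring of $G_k$ respects $(j_l,F_l,t_l)$ everywhere for all $l\leqslant k$ and omits the colour $i$ on $D_i$ for all $i$.}
\smallskip

For $k=0$, some $D_i$ is empty because $\one\in C$, and we use the colour $i$. Now assume $(*_{k-1})$ and write $(j,F,t)=(j_k,F_k,t_k)$. Form the graph whose vertices are the left cosets of $G_{k-1}$ in $G_k$, and in which each $w\in G_k$ is an edge joining $wG_{k-1}$ to $wtG_{k-1}$. This is a tree, namely the Bass--Serre tree of $G_k$ as an HNN extension of $G_{k-1}$ over the trivial subgroup \cite{serre}. Each instance of one of the first $k-1$ triples involves a single coset. The instance of $(j,F,t)$ at $w$ involves $wF$ and $wt$, which lie in the two ends of the edge $w$.

Let $T$ be a finite subtree, and let $D_1,\ldots,D_n$ be finite subsets of the union of its cosets with $(|D_i|)_i\notin C$. We claim that this union has a colouring that omits $i$ on each $D_i$, respects the first $k-1$ triples on every coset of $T$, and respects $(j,F,t)$ at every edge of $T$. If $T$ is a single vertex, this is a left translate of $(*_{k-1})$. Otherwise, remove an edge $w$, and let $T'$ and $T''$ be the components containing $wtG_{k-1}$ and $wG_{k-1}$, respectively. Let $\ba$ and $\bb$ count the points of the sets $D_i$ lying in $T'$ and in $T''$. Since $\ba+\bb\notin C$, neither $\ba$ nor $\bb$ is in $C$, and by \eqref{rule} either $\ba+\be_j\notin C$ or $\bb+m_j\be_j\notin C$. In the first case add $wt$ to $D_j$, and in the second add $wF$ to $D_j$. By induction on the number of edges, we can now colour $T'$ and $T''$ separately, and the added requirement ensures that $(j,F,t)$ is respected at $w$. This proves the claim, and $(*_k)$ follows by compactness of $\{1,\ldots,n\}^{G_k}$.

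As $\bo\notin C$, we may apply $(*_k)$ with all $D_i$ empty. By compactness again, there is a colouring of $G$ that respects all the triples $(j_k,F_k,t_k)$ everywhere.
\end{proof}

Covering numbers need not survive the passage to a larger group, so a separate argument is needed to reach $\F_2$.

\begin{lemme}\label{two}
If some group $G$ has a good colouring $\chi$, then so does $\F_2=\langle a,b\rangle$.
\end{lemme}

\begin{proof}
For $E\subseteq G$ with $|E|\leqslant m_j$, choose $\tau_j(E)$ so that $\chi$ respects $(j,E,\tau_j(E))$ everywhere. Let $\Lambda=\langle a,b\mid b^2\rangle$, and let $|\cdot|$ denote word length in $\F_2$ and in $\Lambda$. Any function $\eta\colon\Lambda\to G$ defines a right action of $\F_2$ on $G\times\Lambda$ by
$$
(w,p)\cdot a=(w,pa),\qquad(w,p)\cdot b=(w\eta(p),pb).
$$
Then $(w,p)\cdot f=(w\alpha(p,f),pf)$, where $\alpha(p,f)$ is a product of elements $\eta(q)^{\pm1}$ with $|q|\leqslant|p|+|f|$. Colour $\F_2$ by $\chi'(f)=\chi(\alpha(1,f))$. If $(1,1)\cdot v=(w,p)$, then $\chi'(vf)=\chi(w\alpha(p,f))$ for all $f$. Hence $\chi'$ respects $(j,F,g)$ everywhere, provided that for all $p\in\Lambda$
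\begin{equation}\label{cocycle}
\alpha(p,g)=\tau_j\big(\{\alpha(p,f):f\in F\}\big).
\end{equation}

Assign distinct positive integers $l=l(j,F)$ to the pairs $(j,F)$ with $F\subseteq\F_2$ and $|F|\leqslant m_j$, in such a way that $l\geqslant|f|$ for all $f\in F$. For each pair put $u_\pm=a^{\pm1}ba^l$ and $g=u_+b^2u_+\inv\, u_-b^2u_-\inv$. Then
$$
\alpha(p,g)=\eta(pa)\,\eta(pu_+)\,\eta(pu_+b)\,\eta(pa)\inv\cdot\eta(pa\inv)\,\eta(pu_-)\,\eta(pu_-b)\,\eta(pa\inv)\inv .
$$
Enumerate $\Lambda$ in order of non-decreasing length, and let $q=q(j,F,p)$ be the later of the two distinct elements $pu_+b$ and $pu_-b$. At least one of these products involves no cancellation. So $|q|=|p|+l+3$, and the reduced word for $q$ is that for $p$ followed by $a^{\pm1}ba^lb$. We can therefore read off first $l$ and then $p$ from $q$, that is, the map $(j,F,p)\mapsto q$ is injective. Moreover, $\eta(q)$ occurs exactly once in \eqref{cocycle}, on the left-hand side, and all other arguments of $\eta$ in that equation precede $q$. We may thus define $\eta$ by recursion, choosing $\eta(q)$ to solve the corresponding equation when $q$ is of the form $q(j,F,p)$, and letting $\eta(q)=1$ otherwise. Then $\chi'$ is good.
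\end{proof}

It remains to compare the rule \eqref{rule} with Slobodianiuk's algorithm.

\begin{lemme}\label{compare}
The vector $\bm$ is $0$-generating if and only if $\bo\in C_\bm$.
\end{lemme}

\begin{proof}
By induction on the construction of the $R_j$, every $\bv\in R_j$ either equals $\be_j$ or satisfies $\bv+m_j\be_j\in C_\bm$. Indeed, if this holds for the summands of $\bx$ in \eqref{slob}, then applying \eqref{rule} repeatedly to $\one$ gives $\bx\in C_\bm$, and $x_j\leqslant m_j$. So if $\bo\in R_j$, then $m_j\be_j\in C_\bm$, and $m_j$ applications of \eqref{rule} with $\bb=\bo$ give $\bo\in C_\bm$.

Conversely, define $R_j^*$ in the same way as $R_j$, but with the hypothesis $\bx\leqslant\bm$ in \eqref{slob} weakened to $x_j\leqslant m_j$. By induction, every $\bv\in R_j^*$ with $\bv\leqslant\bm$ belongs to $R_j$. So it suffices to show that the upward closure $D$ of $\Sigma=R_1^*+\ldots+R_n^*$ is closed, for then $\bo\in C_\bm$ implies $\bo\in R_1^*$.

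Clearly $\one\in D$. Suppose that $\ba+\be_j\in D$ and $\bb+m_j\be_j\in D$, with $b_j=0$. The latter provides some $\bv\in R_j^*$ with $\bv\leqslant\bb$. We show by induction that, if $\bu\in R_i^*$ and $u_j\geqslant1$, then $\bu-\be_j+\bv$ lies above an element of $R_i^*$. This is clear if $\bu=\be_i$, as then $i=j$. It is also clear if $v_i\geqslant1$. Otherwise, $v_i=0$ and $\bu=\bx-x_i\be_i$, with $\bx\in\Sigma$, $x_i\leqslant m_i$ and $i\neq j$. The induction hypothesis, applied to a summand of $\bx$ with positive $j$th coordinate, gives $\bx'\in\Sigma$ with $\bx'\leqslant\bx-\be_j+\bv$. Then $x_i'\leqslant m_i$, and $\bx'-x_i'\be_i$ is the required element.

Now take $\bx\in\Sigma$ with $\bx\leqslant\ba+\be_j$. If $x_j=0$, then $\bx\leqslant\ba$. If not, then $\bx-\be_j+\bv\in D$ by the above. In both cases $\ba+\bb\in D$.
\end{proof}

Theorem \ref{main2} follows at once. Lemmas \ref{sound} and \ref{compare} give (1)$\Rightarrow$(3), Lemmas \ref{compare}, \ref{free} and \ref{two} give (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial.

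Pulling back a partition along an epimorphism preserves the covering numbers of its difference sets. So $\Phi_G=\Phi$ for every group $G$ that maps onto $\F_2$, and in particular for all non-abelian free groups. The construction depends on free generators, however, and it leaves open the following case of \cite[Problem 1.3]{bps}.

\begin{prob}
Is there a non-amenable group $G$ with $\Phi_G(n)\leqslant n$ for all $n$?
\end{prob}

\

Theorem \ref{main} has now been reduced to a question about the sets $C_\bm$. Write $B=B(n)=M(n)/(en)$. Taking $k=\lceil n/\log n\rceil$ in the definition of $M(n)$, we find that
\begin{equation}\label{size}
\log M(n)\geqslant n\log n-n\log\log n-O(n).
\end{equation}
We first construct a closed set that avoids $\bo$. The geometric weights are suggested by the bound $\phi(n)<s_{-\infty}(n)$ of \cite{brs}, which the next lemma improves for large $n$.

\begin{lemme}\label{lower}
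If $m\leqslant B$ and $\bm=(m,\ldots,m)$, then $\bo\notin C_\bm$.
\end{lemme}

\begin{proof}
If $m=0$, the set $\{\bd:\bd\geqslant\one\}$ is closed. Otherwise $B\geqslant1$, so $M(n)=k^{n+1-k}$ for some $2\leqslant k\leqslant n-1$. Put $s=n-k$ and $x=ks/(s+1)\geqslant1$, and let
$$
\omega_i=x^{\min(i-1,s)},\qquad P(\bd)=\min_\pi\sum_{i=1}^n\omega_{\pi(i)}d_i,
$$
where $\pi$ runs over the permutations of $\{1,\ldots,n\}$. The function $P$ is monotone and superadditive, and $P(\ba+\be_j)\leqslant P(\ba)+x^s$. Also, if $b_j=0$, then
$$
P(\bb+m\be_j)\leqslant m+xP(\bb).
$$
To see this, take a minimising permutation for $\bb$ and move $j$ to the first position, which multiplies each of the other weights by at most $x$. Finally,
$$
P(\one)-x^{s+1}\geqslant(k-x)x^s=\frac{k^{s+1}}{s+1}\Big(\frac s{s+1}\Big)^s\geqslant\frac{k^{s+1}}{en}=B\geqslant m.
$$

Let $C=\{\bd:P(\bd)\geqslant P(\one)\}$. If $\bb+m\be_j\in C$ and $b_j=0$, the last two displays give $P(\bb)\geqslant x^s$. Hence $P(\ba+\bb)\geqslant P(\ba)+x^s\geqslant P(\ba+\be_j)$ for every $\ba$. So $C$ is closed, and $\bo\notin C$.
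\end{proof}

The matching bound is obtained by arranging the eliminations along a tree. Roughly, a piece that has just been eliminated is tolerated for a number of generations before it is eliminated again. To get the sharp constant, this number must be allowed to be fractional and to depend on the piece.

\begin{lemme}\label{upper}
Let $\varepsilon>0$ and let $n$ be sufficiently large in terms of $\varepsilon$. If $m_1,\ldots,m_n$ are positive integers with harmonic mean $H\geqslant(1+\varepsilon)B$, then $\bo\in C_\bm$.
\end{lemme}

\begin{proof}
Put $L=\log n$, $\rho_j=m_j/H$ and $\lambda_j=\min(\log\rho_j,1)$. Since $\sum_j1/\rho_j=n$ and $\lambda_j\geqslant1-1/\rho_j$, we have
\begin{equation}\label{lambda}
m_j\geqslant B/n,\qquad-L\leqslant\lambda_j\leqslant1,\qquad\sum_j\lambda_j\geqslant0.
\end{equation}
Let $\gamma(\theta)$ be $1$ for $\theta\leqslant n/2$, $(n-\theta)/\theta$ for $n/2\leqslant\theta\leqslant n$, and $0$ for $\theta\geqslant n$. This function is $4/n$-Lipschitz.

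We build a rooted tree level by level, writing $|w|$ for the depth of a vertex $w$. Every vertex $w$ other than the root will have a colour $c(w)\in\{1,\ldots,n\}$, a rank $r(w)\in(0,1]$, and a lifetime
$$
\ell(w)=\theta(w)+\gamma(\theta(w))\lambda_{c(w)},\qquad\text{where }\theta(w)=|w|/n^3.
$$
Such a vertex $u$ is {\em active at} $w$ if $w$ is $u$ or a descendant of $u$, and
$$
|w|-|u|+r(w)\leqslant\ell(u).
$$
Let $S(w)$ be the set of colours of the vertices active at $w$, which is empty for the root. We give $w$ one child of each colour outside $S(w)$. If there are $k$ children, they receive the ranks $1/k,2/k,\ldots,1$ in any order.

If $u\neq w$ is active at $w$, then $u$ is active at the parent of $w$. It follows that the vertices active at $w$ have distinct colours. Vertices of depth at least $n^4$ have lifetime at least $n$, so a vertex of depth $n^4+n-1$ has no children. Thus the tree is finite. Let $K(u)$ be the number of vertices at which $u$ is active. We shall prove that
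\begin{equation}\label{cost}
K(u)\leqslant m_{c(u)}\quad\text{for all $u$ other than the root.}
\end{equation}

Let us first see that this suffices. Define $\bd(w)\in\N^n$ as follows. If $j\notin S(w)$, let $d_j(w)=0$. Otherwise, let $u$ be the vertex of colour $j$ active at $w$, and let $d_j(w)$ be the number of vertices among $w$ and its descendants at which $u$ is active. For a child $v$ of $w$, let $\bb(v)$ be $\bd(v)$ with the coordinate $c(v)$ replaced by $0$. That coordinate equals $K(v)$, so $\bb(v)+m_{c(v)}\be_{c(v)}\geqslant\bd(v)$ by \eqref{cost}. Moreover,
$$
\bd(w)=\sum_{j\in S(w)}\be_j+\sum_{v\text{ a child of }w}\bb(v).
$$
If $\bd(v)\in C_\bm$ for all children $v$, then \eqref{rule} allows us to start from $\one$ and replace each $\be_{c(v)}$ by $\bb(v)$, which gives $\bd(w)\in C_\bm$. By induction from the leaves, $\bo=\bd(\text{root})\in C_\bm$.

To prove \eqref{cost}, fix $u$ and put $\theta=\theta(u)$ and $x=n-\theta$. All error terms below are uniform in $u$ and $\bm$. If $x>n/\sqrt L$, then $\ell(u)\leqslant\theta+1$ gives
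$$
\log K(u)\leqslant(\theta+2)L\leqslant nL-n\sqrt L+2L.
$$
If $x<n^{3/4}$ and $w$ is $u$ or a descendant of $u$, then every vertex at distance less than $n-n^{3/4}-L-2$ above $w$ is active at $w$. So $w$ has at most $2n^{3/4}$ children and, as $\ell(u)\leqslant n+2$, we get $K(u)\leqslant(n+2)(2n^{3/4})^{n+1}$. In both cases, $K(u)\leqslant B/n\leqslant m_{c(u)}$ by \eqref{size} and \eqref{lambda}. We may therefore assume that
\begin{equation}\label{range}
n^{3/4}\leqslant x\leqslant n/\sqrt L.
\end{equation}

Put $\delta_j=(x/\theta)\lambda_j$ and $h=\lfloor\theta-L\rfloor-2$. Every vertex $v$ whose depth is within $n$ of $|u|$ satisfies
$$
\ell(v)=\theta+\delta_{c(v)}+O(n^{-2})\geqslant h+1.
$$
Suppose that $w$ lies at distance at most $\theta+1$ below $u$, possibly with $w=u$. The vertices at distance $0,\ldots,h-1$ above $w$ are active at $w$, and those at distance at least $\theta+2$ are not. Hence
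\begin{equation}\label{branch}
w\text{ has between $x-3$ and $x+L+3$ children.}
\end{equation}
Let $N_t$ be the number of descendants of $u$ at distance $t$. We claim that
\begin{equation}\label{levels}
N_t\leqslant(1+o(1))x^t\qquad\text{for }h+1\leqslant t\leqslant\theta+1.
\end{equation}

Let $u_i$ be the vertex at distance $i$ above $u$, for $0\leqslant i\leqslant n$, and write $[y]=\min(1,\max(0,y))$. Fix $1\leqslant t\leqslant h$ and consider a full set of siblings at distance $t$ below $u$. At each sibling $w$, the $t$ vertices on the path from $u$ to $w$, other than $u$, are active. By the choice of ranks, $u_i$ is active at a proportion $[\ell(u_i)-i-t]$ of the siblings, up to an error $O(1/x)$. This error occurs only when $0<\ell(u_i)-i-t<1$, and hence for $O(L)$ values of $i$. Since $\sum_{i=0}^n[\theta-i-t]=\theta-t$, averaging the number of children over the level gives
$$
\frac{N_{t+1}}{N_t}\leqslant x-\sum_{i=0}^n\big([\ell(u_i)-i-t]-[\theta-i-t]\big)+O(L/x).
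$$

We now sum over $t$. The function $\psi(y)=\sum_{t=1}^h[y-t]=\min(h,\max(0,y-1))$ is $1$-Lipschitz. The difference $\psi(\ell(u_i)-i)-\psi(\theta-i)$ equals $\ell(u_i)-\theta$ when $L+5\leqslant i<h$, vanishes when $i>\theta+1$, and is $O(L)$ for each of the remaining $O(L)$ values of $i$. Thus
$$
\sum_{t=1}^h\Big(\frac{N_{t+1}}{N_t}-x\Big)\leqslant-\sum_{i<h}\delta_{c(u_i)}+O(L^2+nL/x).
$$
The vertices $u_0,\ldots,u_{h-1}$ are active at $u$ and so have distinct colours. By \eqref{lambda}, the sum of all the $\delta_j$ is non-negative, while each of the $n-h=O(x)$ omitted terms is at most $x/\theta$. So $\sum_{i<h}\delta_{c(u_i)}\geqslant-O(x^2/n)$. Using $y\leqslant x\exp((y-x)/x)$ and \eqref{range}, we obtain
$$
\frac{N_{h+1}}{N_1}\leqslant x^h\exp O\Big(\frac xn+\frac{L^2}x+\frac{nL}{x^2}\Big)=(1+o(1))x^h.
$$
By \eqref{branch}, the first level and the $O(L)$ levels beyond $h+1$ each contribute a factor $x(1+O(L/x))$. This proves \eqref{levels}.

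Finally, let $j=c(u)$ and write $\ell(u)=\theta+\delta_j=\sigma+p$, with $\sigma$ an integer and $0\leqslant p<1$. Then $h+1\leqslant\sigma\leqslant\theta+1$. The vertex $u$ is active at no more than $pN_\sigma$ vertices at distance $\sigma$, and at none further down. Also, $\sum_{t<\sigma}N_t\leqslant2N_\sigma/x$ by \eqref{branch}. Put $k=n-\sigma$, so that $x=k-p+\delta_j$. Then
$$
K(u)\leqslant(1+o(1))\Big(p+\frac2x\Big)x^\sigma\leqslant(1+o(1))\Big(p+\frac2x\Big)e^{-p\sigma/k}\,k^\sigma\,e^{\delta_j\sigma/k}.
$$
Here $k=x+O(L)$ and $\sigma=\theta+O(L)$. As $ye^{-y}\leqslant1/e$, it follows from \eqref{range} that
$$
\Big(p+\frac2x\Big)e^{-p\sigma/k}\leqslant\frac k{e\sigma}+\frac2x=(1+o(1))\frac k{en}
$$
and
$$
\frac{\delta_j\sigma}k=\lambda_j\big(1+O(L/x)\big)=\lambda_j+o(1).
$$
Since $k^{\sigma+1}=k^{n+1-k}\leqslant M(n)$ and $e^{\lambda_j}\leqslant\rho_j$, we conclude that
$$
K(u)\leqslant(1+o(1))B\rho_j\leqslant\frac{1+o(1)}{1+\varepsilon}\,m_j.
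$$
This gives \eqref{cost} for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The partition of $\F_2$ is provided by Lemma \ref{lower}, with $m=\lfloor B\rfloor$, together with Lemmas \ref{free} and \ref{two}.

For the inequality, fix $\varepsilon>0$ and suppose that the numbers $c_j=\cov(A_jA_j\inv)$ satisfy $\sum_j1/c_j<n/((1+2\varepsilon)B)$. Then every $c_j$ exceeds $B/n$, which tends to infinity. Let $m_j=c_j-1$ if $c_j$ is finite, and let $m_j$ be a sufficiently large integer otherwise. For large $n$, the harmonic mean of the $m_j$ is at least $(1+\varepsilon)B$. So $\bo\in C_\bm$ by Lemma \ref{upper}, contradicting Lemma \ref{sound}. As $n/B=en^2/M(n)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The equalities are immediate from Theorem \ref{main2}. If $\bm$ is not $0$-generating, that theorem gives a cover with $\cov(A_jA_j\inv)\geqslant m_j+1$ for all $j$. So Theorem \ref{main} yields
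$$
B<s_{-\infty}(n)\leqslant s_{-1}(n)\leqslant(1+o(1))B.
$$

By \eqref{size}, for large $n$ the maximum of $f(x)=(n+1-x)\log x$ on $[1,n]$ is attained in the range \eqref{range}, whether $x$ is taken to be real or integral. If $k$ is the integral maximiser, then $\varphi(n+1)\geqslant k^{n-k}\geqslant M(n)\sqrt{\log n}/n$. Hence $B/\varphi(n+1)\to0$.

Next, $f''(x)=o(1)$ for $x\geqslant n^{3/4}-1$, so the real and integral maxima of $f$ differ by $o(1)$. For $n^{3/4}\leqslant x<n$ we thus have
$$
\frac{x^{n-x}-1}{x-1}\leqslant\frac{2e^{f(x)}}{x^2}=O\Big(\frac{M(n)}{n^{3/2}}\Big).
$$
For $1<x<n^{3/4}$, the left-hand side is at most $n\cdot n^{3n/4}$ by the mean value theorem. So $\phi(n)=o(B)$, again by \eqref{size}.
\end{proof}

\end{document}
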